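# On Tutte's formula for the number of squared rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1963 Tutte conjectured an asymptotic formula for the number of simple perfect squared rectangles of order $n$. We prove that his formula counts all simple squared rectangles, and that the perfect ones are an exponentially small fraction of them, so that the conjecture is false. The main step concerns a question of Addario-Berry & Leavitt: we show that in the square tiling of a uniformly random 3-connected planar map, with high probability no four squares meet.

## 1 Introduction

In 1940 Brooks, Smith, Stone & Tutte [3] showed how to obtain all tilings of a rectangle by squares from planar electrical networks. Such a tiling is called a *squared rectangle*, and the number of its squares is its *order*. It is *perfect* if no two squares have the same size, and *simple* if no smaller rectangle is tiled by two or more of its squares. The simple squared rectangles of order $n$ come from the rooted 3-connected planar maps with $n+1$ edges. Tutte [9] proved that the number of these maps is asymptotic to
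$$T_n:=\frac{8}{243\sqrt{\pi}}\;4^n\,n^{-5/2},$$
and conjectured [9, Section 9] that the same asymptotics holds for simple perfect rectangles. (We count tilings up to translation and scaling. Identifying rotations and reflections divides the number of perfect rectangles by 8.)

The conjecture combines two assertions. The first is that different maps rarely give the same tiling. The obstruction here is a *cross*, that is, a point where four squares meet. Addario-Berry & Leavitt [1], who constructed a limit for the tilings of large random 3-connected maps, asked whether the probability of a cross tends to 0, and pointed to this as a step towards Tutte's conjecture. The second assertion is that two squares are rarely equal. To our knowledge neither had been decided. We prove the first and refute the second.

**Theorem 1.1.** *The number of simple squared rectangles of order $n$ is asymptotic to $T_n$, and almost all of them have no cross. Only an exponentially small fraction of them are perfect.*

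A quantitative version is stated in Section 4, after the necessary definitions.

Georgakopoulos & Panagiotis [5] treat the tiling as a discrete conformal map, whose two coordinates satisfy the Cauchy–Riemann equations and whose derivatives are the side lengths of the squares. Using interior bounds on the derivative, they prove convergence to the Riemann map. At the scale of single edges, equal squares and crosses are exact coincidences for this map. For example, the derivative can be forced to take the same value twice.

**Observation 1.2.** *Let $H$ be the wheel with hub $x$ and rim $v_1v_2v_3v_4$, together with a vertex $y$ joined to $x,v_1,v_2$ and a vertex $z$ joined to $x,v_3,v_4$. If $h$ is harmonic at $x,y,z$, then $h(y)-h(x)=h(x)-h(z)$.*

Indeed, $6h(x)=h(y)+h(z)+(3h(y)-h(x))+(3h(z)-h(x))$. Since almost every large map contains $H$, this disproves the conjecture.

Excluding crosses is harder. By the Cauchy–Riemann equations it suffices to show that no two vertices of a face have the same height. There are of order $n$ such pairs, so each coincidence must have probability $o(1/n)$. We find many places in a random map where the derivative is damped by a large power of $n$, but does not vanish. Moving one edge in each such place perturbs the tiling almost additively, and Fourier analysis shows that the sum of the perturbations is well spread.

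Several ingredients are borrowed. The insertion arguments are in the style of the pattern theorems of Kesten [7] and Bender, Gao & Richmond [2]. The non-vanishing of the derivative is proved by Tutte's argument from [10]. The damping uses a theorem of Schild, Rao & Srivastava [8], and the last step follows the Fourier approach to the Littlewood–Offord problem [4, 6]. We do not determine the growth rate of the number of perfect rectangles.

## 2 Preliminaries

### 2.1 Graph theoretic definitions

A *c-net* is a simple 3-connected graph embedded in the oriented sphere. It is *rooted* if a directed edge $st$ is distinguished. Let $\mathcal C_n$ be the set of rooted c-nets with $n$ edges, and $c_n=|\mathcal C_n|$. By [9],
$$c_n\sim\frac{2}{243\sqrt\pi}\,4^n n^{-5/2}.\tag{1}$$
Duality is a bijection of $\mathcal C_n$, and each member of $\mathcal C_n$ has at least $n/3$ faces.

A *corner* is a path of two edges along the boundary of a face. We use the same word for its triple of vertices. There are $2n$ corners, and choosing a root amounts to choosing a corner. To *join* two c-nets at given corners, draw each in the face of the other containing its corner, and match the two triples by three non-crossing edges, called *rails*. The result is a c-net, because deleting two vertices leaves both parts connected and spares a rail.

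A *pocket* of a rooted c-net is a set of vertices, containing neither $s$ nor $t$, with exactly three edges leaving it. Its *size* is the number of edges inside it.

**Lemma 2.1.** *(i) Distinct pockets of the same size are disjoint.*

*(ii) Let $G$ be obtained by joining c-nets with $q$ edges each to a rooted c-net $G'$. Then every other pocket of $G$ of size $q$ is a pocket of $G'$, with the same edges leaving it.*

*Proof.* Let $d(X)$ be the number of edges leaving $X$. It is at least 3 for every non-empty proper set $X$. Let $S,T$ be pockets with $S\cap T$, $S\setminus T$, $T\setminus S$ non-empty. Both $d(S\cap T)+d(S\cup T)$ and $d(S\setminus T)+d(T\setminus S)$ are at most $d(S)+d(T)=6$. Hence $d(S\cap T)=d(S\setminus T)=3$, which makes $d(S)$ even, a contradiction. If $T\subsetneq S$ have the same size, then $d(S)=d(T)+d(S\setminus T)\ge6$. This proves (i).

In (ii), the pocket is disjoint from the joined nets by (i). If an edge led from it to one of them, then at most two edges would leave it in $G'$. ∎

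**Lemma 2.2.** *For uniformly random $G\in\mathcal C_n$ we have $\mathbb E\sum_f\deg(f)^2=O(n)$, where the sum is over faces.*

*Proof.* Adding a diagonal to a face gives a member of $\mathcal C_{n+1}$ with a marked edge, and this operation is injective. Thus $\sum_G\sum_f\deg(f)(\deg(f)-3)/2\le(n+1)c_{n+1}$. Now use (1) and $\sum_f\deg(f)=2n$. ∎

### 2.2 Electrical networks

All edges have conductance 1. For a function $h$ and a pair of vertices $e=(x,y)$, write $h(e)=h(x)-h(y)$. For a pair $\sigma$ of distinct vertices, $h_\sigma$ is the potential of the unit current from the first to the second. The *transfer current* $Y(\sigma,\sigma')=h_\sigma(\sigma')$ is symmetric, and $R(e)=Y(e,e)$ is the effective resistance. If $e$ lies in a triangle, then $R(e)\le2/3$.

Suppose that deleting a set $F$ of edges leaves the graph connected, and use tildes for the new graph. The resolvent identity for the two Laplacians gives
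$$\tilde Y(\sigma,\sigma')=Y(\sigma,\sigma')+\sum_{e\in F}\tilde h_\sigma(e)\,h_{\sigma'}(e).\tag{2}$$
In particular, deleting a single edge $e$ adds $h_\sigma(e)h_{\sigma'}(e)/(1-R(e))$ to $Y(\sigma,\sigma')$.

**Theorem 2.3** ([8]). *In every connected graph with $m\ge2$ edges, $\sum_{e,f}|Y(e,f)|=O(m\log^2m)$, where the sum is over pairs of edges.*

### 2.3 Discrete derivatives

Let $V$ be the plane of vectors in $\mathbb R^3$ with sum 0. The *derivative* $\nabla_\tau h\in V$ of $h$ on a triple of vertices $\tau$ is the restriction of $h$ to $\tau$ minus its mean. Its Euclidean norm is comparable to the oscillation of $h$ on $\tau$. Two symmetric positive semidefinite operators on $V$ will be used.

* The *Green operator* $\Gamma_\tau$ sends currents injected at $\tau$ to the derivative on $\tau$ of the resulting potential. We have $\|\Gamma_\tau\|\le1/3$ if $\tau$ spans a triangle, and $\|\Gamma_\tau\|\le1$ if it contains a path of two edges.
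* Suppose that a set $W$ is attached to the rest of the graph only through $\tau$. Its *response* $\Lambda$ is defined by letting $\langle v,\Lambda v\rangle$ be the least energy, on the edges meeting $W$, of a function equal to $v$ on $\tau$. If $h$ is harmonic on $W$, then $\Lambda\nabla_\tau h$ is the current flowing from $\tau$ into $W$. If each vertex of $\tau$ sends at most $d$ edges to $W$, then $\|\Lambda\|\le d$.

**Lemma 2.4.** *In a c-net, no vertex $w\notin\sigma$ has the same value of $h_\sigma$ as all its neighbours.*

*Proof.* Suppose that $w$ does, and let $\alpha=h_\sigma(w)$. By the maximum principle and 2-connectedness, the sets $\{h_\sigma>\alpha\}$ and $\{h_\sigma<\alpha\}$ are connected, and each contains one vertex of $\sigma$. Call a vertex *flat* if it and all its neighbours have value $\alpha$, and let $W$ be the component of $w$ in the set of flat vertices. By 3-connectedness, $W$ has at least three neighbours outside it. They have value $\alpha$ and are not flat, so each is adjacent to both of the above sets. Contracting these two sets and $W$ produces a $K_{3,3}$, contradicting planarity. ∎

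## 3 Construction of the tiling and the gadgets

### 3.1 The tiling

Let $G\in\mathcal C_{n+1}$. Let $h$ be $h_{st}$, and let $h^*$ be the corresponding potential of the dual net. After rescaling, they satisfy the Cauchy–Riemann equations $h(e)=h^*(e^*)$ at all non-root edges. Assign to such an edge the square whose vertical range is given by $h$ on $e$, and whose horizontal range is given by $h^*$ on $e^*$. These squares tile a rectangle. Vertices correspond to horizontal segments with disjoint interiors, and faces to vertical ones. Passing to the dual rotates the tiling. See [3] and [5, Section 3].

Call $G$ *generic* if $h$ is injective on the vertices of each face, and the same holds for $h^*$ in the dual. The following is essentially in [3].

**Proposition 3.1.** *(i) Every simple squared rectangle of order $n\ge5$ is the tiling of some $G\in\mathcal C_{n+1}$.*

*(ii) If $G\in\mathcal C_{n+1}$ is generic, then its tiling has order $n$, has no cross, is simple, and determines $G$.*

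*Proof.* (i) Take the maximal horizontal segments as vertices and the squares as edges, and add a root from the top to the bottom. The heights satisfy Kirchhoff's laws. Parallel edges, or a separating set of at most two vertices, would cut off a subnetwork whose squares tile a smaller rectangle.

(ii) Adjacent vertices share a face, so no square degenerates. Suppose there is a cross. If its two upper squares stand on different vertices, then these have equal heights, and lie on the face that separates the two squares. If they stand on the same vertex, then the two lower squares hang from it, and two faces at this vertex have the same value of $h^*$. Both cases are excluded.

Without crosses, the vertices are exactly the maximal horizontal segments, so the tiling determines $G$. Moreover, no horizontal segment passes through a vertical side of a tiled subrectangle. The squares of such a subrectangle are therefore attached to the others through two vertices only. In a c-net this forces it to be a single square or the whole rectangle. ∎

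### 3.2 Tubes

A *tube* is a sequence of triangles, called *rings*, each joined to the next by three rails. We allow any ring other than the first and last to have one edge missing. Deleting such an edge from a c-net leaves a c-net, since its ends remain joined by three disjoint paths: through its own ring and through the two adjacent rings.

The *part beyond* a ring consists of the vertices that it separates from the root. In the next lemma this part is attached to each of $\tau,\tau'$ by at most one edge per vertex.

**Lemma 3.2.** *Let $\tau,\tau'$ be consecutive rings, with $\tau'$ beyond $\tau$.*

*(a) If $h$ is harmonic beyond $\tau$, then $|\nabla_\tau h|/5\le|\nabla_{\tau'}h|\le|\nabla_\tau h|/2$.*

*(b) Suppose that $\tau$ has no missing edge, and that $\sigma,\sigma'$ have no vertex beyond $\tau$. Changing ring edges beyond $\tau$ changes $|\nabla_\tau h_\sigma|$ by a factor of at most 2, and changes $Y(\sigma,\sigma')$ by at most $2|\nabla_\tau h_\sigma||\nabla_\tau h_{\sigma'}|$.*

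*(c) For any $v,v'\in V$, some edge $e$ of a triangle has $|v(e)v'(e)|\ge|v||v'|/4$.*

*Proof.* (a) We have $\nabla_\tau h=(I+\Delta+\Lambda)\nabla_{\tau'}h$. Here the Laplacian $\Delta$ of the ring $\tau'$ has eigenvalues in $[1,3]$ on $V$, and the response $\Lambda$ of the part beyond $\tau'$ has eigenvalues in $[0,1]$.

(b) The response at $\tau$ changes by some $D$ with $\|D\|\le1$. Then $\nabla_\tau h_\sigma=(I+\Gamma_\tau D)\nabla_\tau\tilde h_\sigma$, and $Y$ changes by $-\langle\nabla_\tau h_{\sigma'},D\nabla_\tau\tilde h_\sigma\rangle$. Recall that $\|\Gamma_\tau\|\le1/3$.

(c) The three differences of $v$ around the triangle have sum 0, and their squares have sum $3|v|^2$. So two of them have modulus at least $|v|/2$. The same holds for $v'$. ∎

### 3.3 Definition of the gadgets

Fix a small absolute constant $\gamma>0$. From now on $n$ is large. The constants $c,C>0$ may depend on $\gamma$, but those implicit in $O(\gamma)$ do not. Put
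$$M=\lfloor n^{1/18}\rfloor,\quad J=\lceil400\gamma\log n\rceil,\quad L=\lfloor\gamma\log n\rfloor,\quad r=2\lceil2/\gamma\rceil+2,\quad k=\lceil n^{9\gamma}\rceil.$$
We use four kinds of pieces.

1. An *entrance* is a tube consisting of one ring, the *mouth*, followed by $J$ blocks of 8 rings. In each block, exactly one of the 21 edges of the first seven rings is deleted. Its two corners are the mouth and the last ring.
2. A *damper* is a c-net with $M$ edges and two corners on different faces, such that $|Y(e,f)|\le(\log M)^3/M$ whenever $e$ is an edge of the first corner and $f$ is an edge of the second. Here $Y$ is computed in the damper alone.
3. A *core* is a tube with rings numbered $-L,\dots,r+1$, together with an apex joined to the three vertices of ring $-L$. Exactly one of the $3r$ edges of rings $1,\dots,r$ is deleted. Its two corners lie on two of the faces at the apex.
4. A *ballast* is any c-net with $M$ edges and one corner.

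A *gadget* is obtained by joining an entrance, ten dampers, a core and a ballast, in this order, leaving the mouth free. The choices of deleted edges are its *options*. All gadgets have the same number $q$ of edges, and $4^q\le4^{11M}n^{O(\gamma)}$. A *gadget of* $G$ is a pocket that forms a gadget, with its three leaving edges at the three vertices of the mouth.

The ballast serves to make the pieces recognisable. Removing the pieces one at a time from the outside gives a decreasing sequence of pockets of prescribed sizes, each more than half as large as the previous one. By Lemma 2.1(i) these pockets are unique. So the pieces, their rings and the options are determined by the gadget.

**Lemma 3.3.** *There are at least $c\,4^{11M}M^{-35/2}$ gadgets.*

*Proof.* Take a uniformly random member of $\mathcal C_M$, its root corner, and a second uniformly random corner. By Theorem 2.3, Markov's inequality and Lemma 2.2, this is a damper with probability $1-o(1)$. Hence there are at least $Mc_M$ dampers, and there are $c_M$ ballasts. A gadget determines its pieces, and determines each corner up to three choices. The claim follows from (1). ∎

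## 4 Proof of main result

We can now state Theorem 1.1 in full. Let $S_n$ be the number of simple squared rectangles of order $n$, and let $P_n$ be the number of perfect ones among them.

**Theorem 4.1.** *There is $\eta>0$ such that a uniformly random member of $\mathcal C_n$ is generic with probability $1-O(n^{-\eta})$. Moreover,*
$$S_n=(1-O(n^{-\eta}))\,c_{n+1}\sim T_n,\qquad P_n=O\big(4^n(1+4^{-17})^{-n/3}\big).$$

### 4.1 Perfect rectangles are rare

**Lemma 4.2.** *The bound on $P_n$ in Theorem 4.1 holds.*

*Proof.* The graph $H$ of Observation 1.2 is a c-net with 14 edges. Call a pocket an *$H$-pocket* if it induces $H$ and its leaving edges start on the rim. Let $\mathcal A_m\subset\mathcal C_m$ consist of the nets without $H$-pockets. In an $H$-pocket, the edges $xy$ and $xz$ give equal squares. Hence $P_n\le|\mathcal A_{n+1}|$ by Proposition 3.1(i).

Given $G\in\mathcal A_m$, choose $j$ of its faces, and join a copy of $H$, by a corner of its rim, to a fixed corner of each. By Lemma 2.1(ii), these copies are the only $H$-pockets of the new net. So the new net determines $G$ and the chosen faces, and
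$$|\mathcal A_m|\binom{\lceil m/3\rceil}{j}\le c_{m+17j}\le C\,4^{m+17j}(m+17j)^{-5/2}.$$
Multiplying by $4^{-17j}$ and summing over $j$ gives $|\mathcal A_m|(1+4^{-17})^{m/3}\le C4^m$. ∎

### 4.2 Abundance of gadgets

In the rest of the paper, $G$ is uniformly distributed in $\mathcal C_n$.

**Lemma 4.3.** *With probability at least $1-n^{-1/50}$, the net $G$ has at least $k$ gadgets.*

*Proof.* Suppose that $N$ members of $\mathcal C_n$ have fewer than $k$ gadgets. Join any gadget to any corner of one of them. By Lemma 2.1(ii), the result is a member of $\mathcal C_{n+q+3}$ with at most $k$ gadgets. The result, with the new gadget marked, determines our choices up to a bounded factor. By Lemma 3.3,
$$N\cdot2n\cdot c\,4^{11M}M^{-35/2}\le Ck\,c_{n+q+3}\le Ck\,4^qc_n.$$
Thus $N/c_n\le n^{-1/36+O(\gamma)}$. ∎

Call two nets equivalent if they differ only in the options of their gadgets. Changing options preserves 3-connectedness. It also preserves the collection of gadgets, since they are pairwise disjoint. Different options give different rooted nets, because restoring all deleted edges gives a rooted map, which has no non-trivial automorphism. Hence, given the class of $G$, all options are independent and uniform.

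In each class with at least $k$ gadgets, fix $k$ of them and number them $1,\dots,k$. Condition on the class and on the options of the other gadgets. Let $G^0$ be obtained from $G$ by restoring the deleted edge in each of the $k$ cores. Thus
$$G=G^0-\{e_1,\dots,e_k\},$$
where the $e_i$ are independent of each other and of $G^0$, and $e_i$ is uniform among the $3r$ *optional edges* of core $i$.

Unless stated otherwise, $Y$, $R$ and $h_\sigma$ now refer to $G^0$. Write $a=h_{st}$, and let $A_i$ be the derivative of $a$ on ring 0 of core $i$. If $A_i$ were 0, then $a$ would be constant beyond that ring. So $A_i\ne0$ by Lemma 2.4.

### 4.3 Estimates on the derivative

The next lemma says that the deletions in different cores hardly interact.

**Lemma 4.4.** *With probability at least $1-n^{-\gamma}$ over the options of the entrances, the following holds. For every $I\subset\{1,\dots,k\}$ and every choice of optional edges $(e_i)_{i\in I}$, the potential $\tilde a$ of $(s,t)$ in $G^0-\{e_i:i\in I\}$ satisfies*
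$$\Big|\tilde a(e_i)-\frac{a(e_i)}{1-R(e_i)}\Big|\le n^{-1.1}|A_i|\qquad(i\in I).$$

*Proof.* Let $i\ne l$, let $e$ be an edge of ring 0 of core $i$, and let $\mu$ be the mouth of gadget $l$. By Lemma 4.6 below,
$$|\nabla_\mu a|\,|\nabla_\mu h_e|\le5^{16J}|a(e)|$$
for all such $i,l,e$, except with probability $3k^2(20/21)^J\le n^{-\gamma}$.

Assume this, and let $f$ be an optional edge of core $l$. Lemma 4.5 below, applied to $a$ and to $h_e$, and the maximum principle give
$$|Y(e,f)|\,|A_l|\le C\theta^2|\nabla_\mu h_e||\nabla_\mu a|\le\varepsilon|A_i|,\qquad\varepsilon=n^{-10/9+O(\gamma)}.$$
Since $Y(e,f)=h_f(e)$, the maximum principle extends this bound to the optional edges $e$ of core $i$.

By (2),
$$(1-R(e_i))\,\tilde a(e_i)=a(e_i)+\sum_{l\in I\setminus\{i\}}Y(e_i,e_l)\,\tilde a(e_l).$$
Let $x=\max_{i\in I}|\tilde a(e_i)|/|A_i|$. Then $x/3\le2+k\varepsilon x$, so $x\le7$. Hence the sum above has modulus at most $7k\varepsilon|A_i|$, and the lemma follows. ∎

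It remains to supply the two estimates used above.

**Lemma 4.5.** *If $h$ is harmonic on a gadget of $G^0$ with mouth $\mu$, then its derivative on ring 0 of the core has norm at most $\theta|\nabla_\mu h|$, where $\theta=C((\log M)^3/M)^{10}=n^{-5/9+o(1)}$.*

*Proof.* Consider a damper $K$ with outer corner $\tau$ and inner corner $\tau'$. Let $\omega$ be the oscillation of $h$ on the three vertices of the previous piece that are joined to $\tau$. By the maximum principle, the vector $j\in V$ of currents entering $K$ at $\tau$ has $|j|\le\sqrt3\,\omega$.

Let $\Lambda$ be the response at $\tau'$ of the later pieces, and let $\Gamma$ be the Green operator of $\tau'$ in $K$ alone. Then $(I+\Gamma\Lambda)\nabla_{\tau'}h$ is the derivative on $\tau'$ of the potential produced by $j$ in $K$ alone. By the definition of a damper, its norm is at most $C\omega(\log M)^3/M$. Moreover,
$$(I+\Gamma\Lambda)^{-1}=I-\Gamma\Lambda^{1/2}(I+\Lambda^{1/2}\Gamma\Lambda^{1/2})^{-1}\Lambda^{1/2}$$
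has norm at most 2. So each damper multiplies the oscillation by at most $C(\log M)^3/M$. The entrance and the core do not increase it. ∎

**Lemma 4.6.** *Let $\sigma,\sigma'$ be pairs of vertices outside a gadget with mouth $\mu$, and fix everything except the options of its entrance. With probability at least $1-(20/21)^J$,*
$$|Y(\sigma,\sigma')|\ge5^{-16J}|\nabla_\mu h_\sigma||\nabla_\mu h_{\sigma'}|.$$

*Proof.* Reveal the blocks in order. Before revealing block $j$, consider the graph in which blocks $j,\dots,J$ have no deletions. In this graph, let $Y_j$ be the transfer current, and let $w$ be the product of the norms of the derivatives of the two potentials on the ring preceding block $j$. We examine two of the 21 options.

By Lemma 3.2(a,c) and (2), some edge of the first ring of the block changes $Y_j$ by at least $w/100$ when deleted. After this, the later blocks change the value by at most $w/1000$, by Lemma 3.2(a,b) applied at the eighth ring.

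If instead we delete an edge of the seventh ring, then this deletion and all later ones together change $Y_j$ by at most $w/1000$, by Lemma 3.2(a,b) applied at the sixth ring.

So one of these two options forces $|Y(\sigma,\sigma')|\ge w/250$, whatever happens later. By Lemma 3.2(a,b), $w\ge\frac14\,5^{-16(j-1)}|\nabla_\mu h_\sigma||\nabla_\mu h_{\sigma'}|$, where the right-hand side refers to the final graph. Thus each block has conditional probability at least $1/21$ of forcing the assertion. ∎

### 4.4 Coincidences of heights

**Lemma 4.7.** *Fix $G^0$ satisfying the conclusion of Lemma 4.4. Any two distinct vertices $u,v$ have the same height in $G$ with probability at most $n^{-1.04}$.*

*Proof.* Let $Z$ be the transfer current between $(s,t)$ and $(u,v)$ in $G$. We need to bound $\mathbb P(Z=0)$.

A *stage* consists of a set of indices, including those of the gadgets containing $u$ or $v$, together with values of $e_i$ for these indices. The other indices are *free*. Given a stage, make only its deletions, which produces a c-net. In this net, let $b$ be the potential of $(u,v)$, and let $Z_0=b(st)$. For free $i$, let $B_i$ be the derivative of $b$ on ring 0 of core $i$, and put
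$$w_i=|A_i||B_i|,\qquad w=\max_{i\text{ free}}w_i,\qquad\psi_i(e)=\frac{a(e)\,b(e)}{1-R(e)}.$$
We have $w_i>0$ by Lemma 2.4, and $|\psi_i|\le6w_i$ by the maximum principle. By (2) and Lemma 4.4, for all values of the free edges,
$$\Big|Z-Z_0-\sum_{i\text{ free}}\psi_i(e_i)\Big|\le\rho:=n^{-1.05}w.\tag{3}$$
Call a free index *large* if $w_i\ge w/k^2$, and let $k_0=\lceil n^{8\gamma}\rceil$.

*Case 1: at least $k_0$ indices are large.* Let $\chi$ be the Fourier transform of the law of the sum in (3). For $4k^2/w\le|\xi|\le1/\rho$, Lemma 4.8(ii) below applies to every large index, so
$$|\chi(\xi)|\le(1-cn^{-7.8\gamma})^{k_0}\le\exp(-cn^{0.2\gamma}).$$
By (3) and Esseen's inequality [4], the conditional probability of $Z=0$ is at most
$$C\rho\int_{|\xi|\le1/\rho}|\chi(\xi)|\,d\xi\le Ck^2n^{-1.05}+C\exp(-cn^{0.2\gamma})\le n^{-1.04}.$$

*Case 2: fewer than $k_0$ indices are large.* Reveal $e_i$ for all large $i$, which gives a new stage. The remaining free indices contribute at most $6w/k$ to the sum in (3). By Lemma 4.8(i), an index with $w_i=w$ has two options whose values of $\psi_i$ differ by at least $cw$. Whatever the other revealed edges are, one of these two options gives $|Z_0+\sum_{i\text{ large}}\psi_i(e_i)|\ge cw/2$. It therefore makes $Z=0$ impossible. So this happens with probability at least $1/(3r)$.

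Let $\pi_m$ be the largest conditional probability of $Z=0$ over stages with at least $mk_0$ free indices. We have shown that, for $m\ge1$,
$$\pi_m\le\max\{n^{-1.04},\,(1-1/(3r))\,\pi_{m-1}\}.$$
For $m=\lceil6r\log n\rceil$ this gives $\pi_m\le n^{-1.04}$. At most two gadgets contain $u$ or $v$, and $k-2\ge mk_0$, so the lemma follows. ∎

The following lemma, used above, is the reason for the shape of the core.

**Lemma 4.8.** *Let $i$ be a free index.*

*(i) Two of the values of $\psi_i$ differ by at least $cw_i$.*

*(ii) If $4\le|\xi|w_i\le n^2$, then $|\mathbb E\exp(2\pi\mathrm i\,\xi\psi_i(e_i))|\le1-cn^{-7.8\gamma}$.*

*Proof.* By Lemma 3.2(c), ring 0 has an edge $f_0$ such that $\beta:=a(f_0)b(f_0)$ satisfies $w_i/4\le|\beta|\le2w_i$. Let $f_\nu$ be the corresponding edge of ring $\nu$, for $1\le\nu\le r$, and let $g=R(f_0)$.

The part beyond ring 0 has no missing edges. By symmetry, a function harmonic there has derivative on ring $\nu$ equal to $\lambda_\nu$ times its derivative on ring 0. The $\lambda_\nu$ are positive rationals depending only on $\nu$ and $r$, and $\lambda_{\nu+1}\le\lambda_\nu/4$.

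Decompose $h_{f_\nu}$, beyond ring 0, into a part vanishing on that ring and a harmonic part. This gives $R(f_\nu)=R_\nu+\lambda_\nu^2g$, where $R_\nu\in[0,2/3]$ is the resistance across $f_\nu$ when ring 0 is short-circuited. Consequently,
$$\psi_i(f_\nu)=\frac{\beta}{p_\nu-g},\qquad p_\nu:=\frac{1-R_\nu}{\lambda_\nu^2}.\tag{4}$$
The $p_\nu$ are rationals depending only on $\nu$ and $r$. They are distinct, because $p_{\nu+1}\ge16p_\nu/3$. Also $1/3\le p_\nu-g\le p_\nu$, because $R(f_\nu)\le2/3$. This proves (i).

We claim that there is a quadratic polynomial $Q$ with integer coefficients, depending only on $r$, such that $\delta:=|Q(g)|$ satisfies
$$cn^{-3.9\gamma}\le\delta\le n^{-2\gamma}.\tag{5}$$
For $-L\le j\le0$, let $\Lambda_j$ be the response at ring $j$ of all vertices other than those of rings $j,\dots,r+1$. The eigenvalues of $\Lambda_{-L}$ lie in $[1,3]$. The lower bound is due to the apex, and the upper bound holds because each vertex of ring $-L$ sends at most three edges outwards.

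By the series law, $\Lambda_{j+1}=\varphi(\Lambda_j)$, where $\varphi(x)=1-1/(4+x)$. This map fixes $y=(\sqrt{21}-3)/2\approx0.79$, and $1/49\le\varphi'\le1/16$ on $[0,3]$. Hence the eigenvalues of $\Lambda_0-y$ lie in $[49^{-L}/5,\ 3\cdot16^{-L}]$.

The part beyond ring 0 has response $y'I$, for a rational $y'$ depending only on $r$. Thus $g=\langle d,(3+y'+\Lambda_0)^{-1}d\rangle$, where $d\in V$ takes the values $\pm1$ at the ends of $f_0$. It follows that
$$c\,49^{-L}\le\frac{2}{3+y'+y}-g\le C\,16^{-L}.$$
Taking for $Q$ the minimal polynomial of the quadratic irrational $2/(3+y'+y)$ proves (5).

For $0\le j\le(r-2)/2$, partial fractions give
$$\frac{N\,Q(x)^j}{\prod_\nu(p_\nu-x)}=\sum_{\nu=1}^r\frac{W_{j\nu}}{p_\nu-x},$$
where the integers $N\ge1$ and $W_{j\nu}$ depend only on $r$. Since the numerator has degree at most $r-2$, we have $\sum_\nu W_{j\nu}=0$. By (4),
$$t_j:=\frac{\xi\beta N\,Q(g)^j}{\prod_\nu(p_\nu-g)}=\sum_\nu W_{j\nu}\,\xi\big(\psi_i(f_\nu)-\psi_i(f_1)\big).$$
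We have $c\le|t_0|\le Cn^2$ and $|t_{j+1}|=\delta|t_j|$. By (5) and the choice of $r$, the last $t_j$ has modulus at most $1/2$. So the first $t_j$ of modulus at most $1/2$ is at distance at least $c\delta$ from the integers. The same is then true, with a smaller $c$, of $\xi(\psi_i(f_\nu)-\psi_i(f_1))$ for some $\nu$.

Two of the $3r$ unit vectors averaged in (ii) therefore make an angle of at least $c\delta$. Their average has modulus at most $1-c\delta^2$, and (5) completes the proof. ∎

### 4.5 Completing the proof

*Proof of Theorem 4.1.* Suppose that $G$ has at least $k$ gadgets, and that $G^0$ satisfies the conclusion of Lemma 4.4. By Lemmas 4.3 and 4.4, this fails with probability at most $n^{-1/50}+n^{-\gamma}$.

List the pairs of vertices that share a face of $G^0$, or that both lie in rings $0,\dots,r+1$ of one of the $k$ cores. The list depends only on $G^0$, and contains every pair sharing a face of $G$. Its length is at most $\sum_f\deg(f)^2+Ck$, where the sum is over the faces of $G$.

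By Lemmas 4.7 and 2.2, the expected number of listed pairs with equal heights is $O(n^{-0.04})$. Hence $h$ is injective on every face with probability $1-O(n^{-\eta})$, where $\eta=\min\{\gamma,1/50\}$. The dual of $G$ is also uniform in $\mathcal C_n$, so the same holds for $h^*$. Thus $G$ is generic with probability $1-O(n^{-\eta})$.

By Proposition 3.1, $S_n$ is at most $c_{n+1}$, and at least the number of generic members of $\mathcal C_{n+1}$. Together with (1), this gives the formula for $S_n$. The bound on $P_n$ is Lemma 4.2. ∎

Since generic nets have tilings without crosses, we also obtain the following, which completes the proof of Theorem 1.1.

**Corollary 4.9.** *The square tiling of a uniformly random rooted 3-connected planar map with $n$ edges has a cross with probability $O(n^{-\eta})$. The same holds for a uniformly random simple squared rectangle of order $n$.*
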